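\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\thepart}{\Roman{part}}

\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\Af}{\mathbb A}\newcommand{\MM}{\mathbb M}
\newcommand{\cA}{\mathscr A}\newcommand{\cD}{\mathscr D}\newcommand{\cE}{\mathscr E}
\newcommand{\cH}{\mathscr H}\newcommand{\cO}{\mathscr O}
\newcommand{\tD}{\widetilde{\mathscr D}}
\newcommand{\bF}{\mathbf F}\newcommand{\sN}{\mathsf N}
\newcommand{\rd}{\mathrm d}\newcommand{\irr}{\mathrm{irr}}
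\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\Char}{Char}\DeclareMathOperator{\im}{im}

\begin{document}

\title[The weighted irregular Hodge filtration]
{On the weighted irregular Hodge filtration and its push-forward by non-proper morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an exponentially twisted mixed Hodge module on a vector bundle and rational weights on the fibre coordinates, we construct a canonical filtration with Cohen--Macaulay graded module. In rank zero it is the irregular Hodge filtration of Sabbah and Yu. We extend their strictness theorem from projective morphisms to non-proper morphisms which are non-characteristic at infinity, and we show that this condition is necessary for the projection of a vector bundle. Over the Weyl algebra we obtain a Hodge filtration which is good for the Bernstein filtration and is respected by the Fourier transformation and by the symplectic group. As an example, the filtered twisted de~Rham complex of a polynomial on the affine space itself, with all weights equal to one, degenerates at $E_1$ if and only if the polynomial is tame in the sense of Broughton.
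\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The weighted irregular Hodge filtration}\label{subsec:intro}
To a mixed Hodge module $N$ and a meromorphic function $f$ on a complex manifold, Sabbah and Yu attach a good filtration $F^\irr_\bullet(N\otimes\cE^f)$ indexed by $\QQ$, extending a construction of \cite{ESY} which goes back to Deligne. Their main theorem \cite[Th.\,1.3]{SY} asserts that morphisms and projective push-forwards are strict for this filtration. We will show that $F^\irr$ is one member of a family of canonical filtrations, obtained by giving weights to coordinates. For this family, projectivity can be replaced with a condition on the characteristic variety which many non-proper morphisms satisfy.

\begin{remark}\label{rem:known}
The theorem of \cite{SY} has been extended in the following ways.
\begin{enumerate}
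\item[(a)] Sabbah \cite{Sab18} proves it for his category of irregular mixed Hodge modules.
\item[(b)] Mochizuki \cite{Moc} proves the compatibility of $F^\irr$ with projective push-forward, duality, external product and non-characteristic pull-back for rescalable mixed twistor $\cD$-modules. He also identifies the objects rescalable at $0$ and $\infty$ with exponential Hodge modules.
\item[(c)] T.\,Saito \cite{TSa} computes $F^\irr$ on the Fourier transform of a monodromic mixed Hodge module.
\end{enumerate}
In these works $\cD$ is filtered by the order, and the strictness of the push-forward is proved for projective morphisms.
\end{remark}

Let $S$ be a complex manifold. A \emph{weighted bundle} $X\to S$ is a holomorphic vector bundle, possibly of rank zero, whose dual is graded by $\QQ$. Locally $X=S\times\Af^n$, and each fibre coordinate $x_i$ has a weight $a_i\in\QQ$. We work algebraically along the fibres, so that $\cD_X=\cD_S[x]\langle\partial_x\rangle$ is a sheaf on $S$. We give it the filtration $\bF_\bullet\cD_X$ (of Kazhdan type) defined by
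\[
\deg\cO_S=0,\qquad\deg\partial_s=1,\qquad\deg x_i=a_i,\qquad\deg\partial_{x_i}=1-a_i,
\]
where $s$ denotes local coordinates on $S$. The graded ring is the commutative ring of functions on $T^*X$, and we denote by $\xi_i$ the class of $\partial_{x_i}$. If $a=0$, this is the filtration by the order. If $S$ is a point and $a=(\frac12,\dots,\frac12)$, it is the Bernstein filtration with halved indices.

For a mixed Hodge module $M$ on $X\times\Af^1_t$, we call the $\cD_X$-module
\[
N=\sN(M):=M/(\partial_t+1)M,
\]
together with this presentation, an \emph{exponential Hodge module} (cf.\ \cite{KS}). It is the push-forward of $M\otimes\cE^t$ to $X$. Every exponentially twisted mixed Hodge module has this form, by the graph construction \cite[\S2]{SY}.

We consider the following morphisms. Let $\varpi:S\to T$ be a projective morphism of complex manifolds, let $Y\to T$ and $Z\to S$ be weighted bundles, and let
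\begin{equation}\label{eq:pi}
\pi:X=Z\oplus\varpi^*Y\longrightarrow\varpi^*Y\longrightarrow Y
\end{equation}
be the natural map. It is proper only if $Z$ has rank zero. The push-forward $\pi_+N=R\varpi_*(\cD_{Y\leftarrow X}\otimes^L_{\cD_X}N)$ of a filtered module is filtered by performing the same operation on Rees modules, the differential of a coordinate having the degree opposite to that of the corresponding derivation. \emph{No compactification of $Z$ enters this definition.}

\begin{definition}\label{def:nc}
Let $x_1,\dots,x_k$ be the fibre coordinates of $Z$. A filtered $\cD_X$-module $(N,\bF_\bullet N)$ is \emph{non-characteristic at infinity} for $\pi$ if $\gr^\bF N/(\xi_1,\dots,\xi_k)\gr^\bF N$ is coherent over $\gr^\bF\cD_{\varpi^*Y}$.
\end{definition}

If $\gr^\bF N$ is coherent with support $\Lambda$, this means that $\Lambda\cap\{\xi=0\}$ is finite over $T^*(\varpi^*Y)$. For a good filtration and zero weights, it says that $\pi$ is proper on the support of $N$.

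\begin{theorem}\label{th:main}
Each exponential Hodge module $N=\sN(M)$ on a weighted bundle $X$ carries a canonical exhaustive $\bF_\bullet\cD_X$-filtration $\bF_\bullet N$, indexed by $\QQ$ with locally bounded denominators, which has the following properties.
\begin{enumerate}
\item\label{m1} The module $\gr^\bF N$ is coherent and Cohen--Macaulay, and its support $\Lambda(N)\subset T^*X$ is Lagrangian or empty. If the weights belong to $[0,1]$, the filtration is good and locally bounded below.
\item\label{m2} The functor $M\mapsto\bF_\lambda\sN(M)$ is exact for each $\lambda$. In particular, morphisms of mixed Hodge modules induce strictly filtered morphisms.
\item\label{m3} If $g\in\cO_X$ has weighted degree at most one, then $\bF_\bullet(N\otimes\cE^g)=\bF_\bullet N$.
\item\label{m4} Let $\pi$ be as in \eqref{eq:pi}, the weights of $Z$ being nonnegative and those of $Y$ belonging to $[0,1]$. If $N$ is non-characteristic at infinity for $\pi$, then $\pi_+(N,\bF)$ is strict and, for all $j$ and $\lambda$,
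\[
\cH^j\bF_\lambda\pi_+N=\bF_\lambda\sN(\cH^j\pi_*M)\subset\cH^j\pi_+N,
\]
where $\cH^j\pi_*M$ is the push-forward by $\pi\times\mathrm{id}$ in the category of mixed Hodge modules.
\item\label{m5} Conversely, if $\varpi=\mathrm{id}$, if $\pi_+(N,\bF)$ is strict and if $\gr^\bF\cH^0\pi_+N$ is coherent, then $N$ is non-characteristic at infinity for $\pi$.
\item\label{m6} If $X=S$, then $\bF_\bullet N$ is the filtration $F^\irr_\bullet N$ of \cite{SY}.
\end{enumerate}
\end{theorem}

The proof occupies Part \ref{part:1}. When all bundles have rank zero, the hypothesis of \eqref{m4} always holds and we recover the strictness statements of \cite[Th.\,1.3]{SY}. Only M.\,Saito's theory is used, so we also get a proof of these statements without twistor $\cD$-modules.

Proposition \ref{prop:large} determines when the hypothesis of \eqref{m4} can be achieved by enlarging the weights of $Z$. This is so, for instance, as soon as $(\pi,t)$ is proper on the support of $M$. None of the three inequalities imposed on the weights in \eqref{m4} can be dropped (\S\ref{subsec:counter}).

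\subsection{The case of the Weyl algebra}
The Fourier transformation does not preserve the filtration by the order, but it exchanges the weights $a$ and $1-a$. The filtrations of Theorem \ref{th:main} follow this symmetry. Let $\cD^a$ denote the Weyl algebra with the filtration of weights $a\in\QQ^n$. We say that a filtered $\cD^a$-module is \emph{of Hodge type} if it is isomorphic to some $(\sN(M),\bF)$ up to a shift of the indices.

\begin{theorem}\label{th:Weyl}\mbox{}
\begin{enumerate}
\item\label{W1} Let $N$ be an exponential Hodge module on $Y\times\Af^1_x$, where all weights belong to $[0,1]$ and $x$ has weight $a$. Let $\widehat N$ be its Fourier transform, that is, $N$ on which $\hat x=-\partial_x$ and $\partial_{\hat x}=x$. If $\hat x$ is given the weight $1-a$, then $\bF_\lambda\widehat N=\bF_{\lambda+1-a}N$.
\item\label{W2} If $a,a'\in(0,1)^n$, every isomorphism of filtered algebras $\cD^a\simeq\cD^{a'}$ transforms modules of Hodge type into modules of Hodge type.
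\end{enumerate}
\end{theorem}

Thus an exponential Hodge module on $\Af^n$ has a canonical filtration by finite-dimensional spaces, good for the Bernstein filtration, and the class of these filtered modules is stable under $\mathrm{Sp}_{2n}(\CC)\ltimes\CC^{2n}$.

\subsection{Degeneration on the affine space}
Let us now take $X=\Af^n$ with positive weights $a$, and let $Y$ be a point. We set $|a|=\sum a_i$ and $\|x\|_a=\max|x_i|^{1/a_i}$.

\begin{corollary}\label{cor:affine}
The filtered de~Rham complex $(\Omega^\bullet(\Af^n)\otimes N,\bF)$ is strict, that is, degenerates at $E_1$, if and only if $\Lambda(N)$ meets the zero section at the origin at most. In that case its cohomology $H$ lies in degree $n$, and the induced filtration is the irregular Hodge filtration of $H$. Moreover:
\begin{enumerate}
\item\label{A1} if the condition holds and $a\in(0,1)^n$, then
\[
\sum_\lambda\dim\gr^{F^\irr}_\lambda\!H\cdot q^\lambda=q^{|a|-n}\prod_i(1-q^{1-a_i})\sum_\lambda\dim\gr^\bF_\lambda N\cdot q^\lambda\,;
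\]
\item\label{A2} for $N=\cE^f$ with $f\in\CC[x]$, the condition holds if and only if $\max_i\|x\|_a^{a_i-1}|\partial_{x_i}f(x)|$ is bounded away from zero outside a compact set.
\end{enumerate}
\end{corollary}

For $a=(1,\dots,1)$, the condition in \eqref{A2} is Broughton's tameness \cite{Bro}. By \eqref{A1} and Theorem \ref{th:main}\eqref{m3}, the irregular Hodge numbers of the cohomology of $N\otimes\cE^g$ are the same for all $g$ of degree at most one for which the condition holds.

\subsection{Related constructions and open questions}
We define $\bF$ by intersecting a Brieskorn lattice with a $V$-filtration. When $X$ is a point, this is Sabbah's description of $F^\irr$ \cite[Def.\,3.2]{Sab18}. Weighted $V$-filtrations come from \cite{Sab87}. Their study on mixed Hodge modules by Verdier specialization, which we follow in \S\ref{sec:Euler}, is carried out in \cite{CDO}. The Fourier transformation of exponential Hodge modules is studied in \cite{Vir}. For $a=1$ and a monodromic mixed Hodge module, Theorem \ref{th:Weyl}\eqref{W1} together with \eqref{eq:untwisted} gives back the formula of \cite{TSa}. That the Brieskorn lattice of a tame function can be computed on the affine variety is known from \cite{Sab06} and \cite[\S8]{SY}. An independence statement for the irregular Hodge numbers of non-degenerate functions is proved in \cite{QZ}.

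We leave open the construction of $\bF$ for irrational weights, and the extension of Theorem \ref{th:Weyl}\eqref{W2} to weights on the boundary of the cube.

\part{Construction of the filtration and strictness}\label{part:1}

\section{Mixed Hodge modules and Euler vector fields}\label{sec:Euler}

\subsection{Setting}\label{subsec:setting}
For a vector bundle $W\to S$, we denote by $\MHM(W)$ the category of graded-polarizable mixed Hodge modules on $W$ which extend to its projective completion. By relative GAGA, we regard the underlying objects as filtered $\cD_W$-modules algebraic along the fibres. Finiteness assertions are local on $S$. We use left modules, with the normalization of \cite{SY}: a smooth pull-back does not shift $F$, and $F_p\,i_+M=\bigoplus_jF_{p-j-1}M\,\partial^j\delta$ for the embedding $i$ of a smooth hypersurface. We write $F_pV_\gamma$ for $F_p\cap V_\gamma$.

We will use the following results of \cite{Sa88,Sa90}. Here $\MM$ is a mixed Hodge module on a product with $\Af^1_\tau$, and $V^\bullet\MM$ is its Kashiwara--Malgrange filtration along $\tau=0$, indexed so that $\tau\partial_\tau-\beta$ is nilpotent on $\gr_V^\beta$.
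\begin{enumerate}
\item[(S1)] Morphisms of mixed Hodge modules are strict, and $\gr^FM$ is Cohen--Macaulay with Lagrangian support $\Char M$ \cite[Lem.\,5.1.13]{Sa88}.
\item[(S2)] Up to a shift of $F$, $\bigoplus_{\beta\in(-1,0]}(\gr^\beta_V\MM,F)$ underlies a mixed Hodge module, which is an exact functor of $\MM$. The map $\partial_\tau:F_p\gr_V^\beta\to F_{p+1}\gr_V^{\beta-1}$ is onto for $\beta<0$. The Rees module of $(V^\beta\MM,F)$ is coherent over that of $(V^0\cD,F)$ \cite[Cor.\,3.4.7]{Sa88}.
\item[(S3)] If $\MM$ is the direct image of its restriction to $\tau\neq0$, then $F_p\MM=\sum_i\partial_\tau^i\bigl(V^{-1}\MM\cap(F_{p-i}\MM)[\tau^{-1}]\bigr)$.
\item[(S4)] Projective push-forwards are strict \cite[Th.\,2.14]{Sa90}. If $\varpi$ is projective, the map $\cH^j(F_pV^\beta(\varpi\times\mathrm{id})_+\MM)\to\cH^j(\varpi\times\mathrm{id})_+\MM$ is injective with image $F_pV^\beta$ \cite[Prop.\,3.3.17]{Sa88}.
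\end{enumerate}

For $\varpi:S\to T$, locally on $T$, we compute $\varpi_+M$ as $R\varpi_*C(M)$, where $C(M)$ is the relative de~Rham complex of the push-forward by the graph embedding. Thus
\begin{equation}\label{eq:C}
F_pC(M)^{i-\dim S}=\bigoplus_\nu\Omega^i_S\otimes F_{p+i-|\nu|-\dim T}M\,\partial_T^\nu.
\end{equation}
The same formula holds for $\bF$.

\subsection{Euler filtrations}
Let $W$ be a weighted bundle with coordinates $x_i$ of weights $w_i\in\QQ$, and set $\theta=\sum w_ix_i\partial_{x_i}$. The operator $[\theta,\cdot]$ grades $\cD_W$, with $x_i$ in degree $w_i$ and $\partial_{x_i}$ in degree $-w_i$. We call this the $V$-degree, and we denote by $V_\bullet\cD_W$ the associated increasing filtration. An \emph{Euler filtration} of a module $L$ is an exhaustive $V_\bullet\cD_W$-filtration, indexed by $\QQ$ with bounded denominators, such that $\theta-\gamma$ is locally nilpotent on $\gr_\gamma L$. It is \emph{good} if its Rees module is finitely generated. These definitions and the next lemma also apply when one of the $\partial_{x_i}$ is inverted.

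\begin{lemma}\label{lem:Euler}
Let $V_\bullet L$ and $V'_\bullet L'$ be Euler filtrations, the first one being good. Then any morphism $\varphi:L\to L'$ sends $V_\gamma L$ into $V'_\gamma L'$. In particular, a good Euler filtration is unique.
\end{lemma}

\begin{proof}
By goodness there is $c$ with $\varphi(V_\gamma)\subset V'_{\gamma+c}$ for all $\gamma$. Assume that $m\in V_\gamma$ and that $\varphi(m)$ has a nonzero class in $\gr_\delta L'$ with $\delta>\gamma$. There is a polynomial $P$ with roots $\leq\gamma$ such that $P(\theta)m\in V_{<\delta-c}$. Then $P(\theta)$ kills this class, although $P(\delta)\neq0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:V}
Each $M\in\MHM(W)$ has a good Euler filtration $V_\bullet M$, and the following holds.
\begin{enumerate}
\item\label{V1} There are finitely many $m_l\in F_{p_l}V_{\gamma_l}M$ such that $F_pV_\gamma M=\sum_lF_{p-p_l}V_{\gamma-\gamma_l}\cD_W\cdot m_l$ for all $p,\gamma$.
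\item\label{V2} Locally on $S$ and up to a shift of $F$, $(\gr^VM,F)$ underlies an object of $\MHM(W)$.
\item\label{V3} The functor $M\mapsto F_pV_\gamma M$ is exact.
\item\label{V4} If $\varpi:S\to T$ is projective and $W$ is pulled back from $T$, then $R^j\varpi_*F_pV_\gamma C(M)$ maps isomorphically onto $F_pV_\gamma\cH^j\varpi_*M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an integer $r>0$ such that all $rw_i$ are integers. We pull back $M$ by the smooth morphism $W\times\mathbb G_m\to W$, $(\tilde x,\tau)\mapsto(\tau^{-rw_i}\tilde x_i)_i$, and we denote by $\MM$ the direct image of the result on $W\times\Af^1_\tau$. Then $\MM=M[\tau^{\pm1}]$ and $(F_p\MM)[\tau^{-1}]=(F_pM)[\tau^{\pm1}]$. Here $\tilde x_i$ acts as $\tau^{rw_i}x_i$, $\partial_{\tilde x_i}$ acts as $\tau^{-rw_i}\partial_{x_i}$, and $\tau\partial_\tau$ acts on $M\tau^e$ as $e-r\theta$.

The operator $\tau\partial_\tau+r\theta$ belongs to $V^0\cD$, so each $V^\beta\MM$ is graded by the powers of $\tau$. Set $V_\gamma M=M\cap V^{-r\gamma}\MM$. This is an Euler filtration. Since $\tau V^\beta=V^{\beta+1}$ for all $\beta$, (S3) gives
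\begin{equation}\label{eq:FV}
F_pV^\beta\MM=\bigoplus_{e\in\ZZ}F_pV_{(e-\beta)/r}M\cdot\tau^e\qquad(\beta>-1).
\end{equation}
Each $\gamma$ is uniquely written as $(e-\beta)/r$ with $e\in\ZZ$ and $\beta\in(-1,0]$. An operator of $F_iV^0\cD$ which is homogeneous of degree $j$ acts on $M\tau^e$ as $\tau^jP$ with $P\in F_iV_{j/r}\cD_W$. Hence (S2), applied to the finitely many distinct $V^\beta\MM$ with $\beta\in(-1,0]$, gives \eqref{V1}, and in particular goodness. It also gives \eqref{V2} and the exactness of $M\mapsto F_p\gr^V_\gamma M$. Assertion \eqref{V4} is a homogeneous component of (S4).

For \eqref{V3}, let $0\to M_1\to M\to M_2\to0$ be exact. Left exactness follows from that of $F_p$ and of $V^\beta$. Lift a section of $F_pV_\gamma M_2$ to $m\in F_pM$. If $m\in V_\delta M$ with $\delta>\gamma$, its class in $F_p\gr^V_\delta M$ comes from $F_pV_\delta M_1$, so we can change the lift to one in $F_pV_{<\delta}M$. After finitely many steps the lift belongs to $F_pV_\gamma M$.
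\end{proof}

\begin{lemma}\label{lem:change}
An isomorphism $W\simeq W'$ over $S$, polynomial along the fibres, which identifies the degree filtrations $V_\bullet\cO_W$ and $V_\bullet\cO_{W'}$, preserves good Euler filtrations.
\end{lemma}

\begin{proof}
An operator belongs to $V_\gamma\cD$ if and only if it sends $V_\delta\cO$ into $V_{\delta+\gamma}\cO$ for all $\delta$. So the filtrations $V_\bullet\cD$ correspond. Both Euler fields act as $\delta$ on $\gr^V_\delta\cO$, hence their difference belongs to $V_{<0}\cD$.
\end{proof}

\section{The weighted irregular Hodge filtration}\label{sec:F}

\subsection{The Brieskorn lattice}
Let $X$ be a weighted bundle. We set $W=X\times\Af^1_t$, \emph{with $t$ of weight one}, and we fix $M\in\MHM(W)$. By regularity, $\partial_t+1$ is injective on $M$ \cite[\S2.3]{SY}. Therefore $\sN$ is exact and $\sN(\cH^j\pi_*M)=\cH^j\pi_+\sN(M)$.

Set $\tD=\cD_W[\partial_t^{-1}]$ and $z=-\partial_t^{-1}$, so that $z$ has order $-1$ and $V$-degree $1$. The $\tD$-module $G=M[\partial_t^{-1}]$ is the limit of the inductive system $(M,-\partial_t)$, and $N=G/(z-1)G$. We set
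\[
F_pG=\bigcup_jz^jF_{p+j}M,\qquad V_\gamma G=\bigcup_jz^jV_{\gamma-j}M,\qquad B=B(M)=F_0G.
\]
Then $zF_pG=F_{p-1}G$, $zV_\gamma G=V_{\gamma+1}G$, and $V_\bullet G$ is a good Euler filtration. Since inductive limits are exact,
\begin{equation}\label{eq:VB}
V_\lambda B:=B\cap V_\lambda G=\varinjlim_jF_jV_{\lambda-j}M.
\end{equation}
The Brieskorn lattice $B$ is a module over the ring $\cA_X=F_0\tD$. This ring is generated over $\cO_S$ by
\[
z,\ t,\ z\partial_s\ \ (V\text{-degree }1),\qquad x_i\ \ (V\text{-degree }a_i),\qquad\eth_i:=z\partial_{x_i}\ \ (V\text{-degree }1-a_i).
\]
Setting $e_l=z^{p_l}m_l$ and $\delta_l=p_l+\gamma_l$, we deduce from Proposition \ref{prop:V}\eqref{V1} that
\begin{equation}\label{eq:goodB}
V_\lambda B=\sum_lV_{\lambda-\delta_l}\cA_X\cdot e_l.
\end{equation}

\begin{definition}
We define $\bF_\lambda N$ as the image of $V_\lambda B$ in $N$. Equivalently, it is the image of $\sum_pF_pV_{\lambda-p}M$.
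\end{definition}

This is clearly an exhaustive $\bF_\bullet\cD_X$-filtration.

\begin{lemma}\label{lem:basic}
The sequence
\begin{equation}\label{eq:exact}
0\longrightarrow V_{\lambda-1}B\xrightarrow{\ z-1\ }V_\lambda B\longrightarrow\bF_\lambda N\longrightarrow0
\end{equation}
is exact, $z$ is injective on $\gr^VB$ and, if $\sigma$ denotes the symbol of $\partial_t$,
\begin{equation}\label{eq:gr}
\gr^\bF N=\gr^VB/z\gr^VB=\gr^F\gr^VM/(\sigma+1)\gr^F\gr^VM.
\end{equation}
\end{lemma}

\begin{proof}
The operator $z-1=z(\partial_t+1)$ is injective on $G$. It induces $-1$ on $\gr^FG$, and it induces the bijection $z:\gr^V_\gamma G\to\gr^V_{\gamma+1}G$. Hence $(z-1)m\in V_\lambda B$ implies $m\in B$ and $m\in V_{\lambda-1}G$. This gives \eqref{eq:exact} and the first equality in \eqref{eq:gr}. The injectivity of $z$ follows from $\gr^VB\subset\gr^VG$. Lastly, by \eqref{eq:VB}, $\gr^V_\lambda B/z\gr^V_{\lambda-1}B$ is the limit of the system $(\gr^F_j\gr^V_{\lambda-j}M,-\sigma)_j$, that is, the cokernel of $1+\sigma$ on the direct sum of its terms.
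\end{proof}

\subsection{Proof of Theorem \ref{th:main}\eqref{m1}--\eqref{m3}}
By (S1) and Proposition \ref{prop:V}\eqref{V2}, $\gr^F\gr^VM$ is Cohen--Macaulay of pure dimension $\dim X+1$. It is graded by the index of $F$, with $\sigma$ of degree one, so $\sigma+1$ is injective on it. Hence \eqref{eq:gr} is Cohen--Macaulay of pure dimension $\dim X$ over $\gr^\bF\cD_X[t]$, if it is not zero. Since $\theta-\gamma$ is locally nilpotent on $\gr_\gamma^VM$, the symbol $t\sigma+\sum a_ix_i\xi_i$ of $\theta$ is nilpotent on $\gr^F\gr^VM$. So $t-\sum a_ix_i\xi_i$ is nilpotent on $\gr^\bF N$, which is therefore coherent and Cohen--Macaulay over $\gr^\bF\cD_X$. Moreover,
\begin{equation}\label{eq:Lambda}
\Lambda(N)=\text{the image in $T^*X$ of }\Char(\gr^VM)\cap\{\sigma=-1\}.
\end{equation}
On $\{\sigma=-1\}$ the symplectic form of $T^*W$ is the pull-back of that of $T^*X$. Thus $\Lambda(N)$ is isotropic, hence Lagrangian. If the weights belong to $[0,1]$, then $V_{<0}\cA_X=0$, so $\bF_\bullet N$ is bounded below by \eqref{eq:goodB}. It is then good, since $\gr^\bF N$ is coherent. This proves \eqref{m1}.

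The functor $V_\lambda B$ is exact by \eqref{eq:VB} and Proposition \ref{prop:V}\eqref{V3}, and \eqref{m2} follows from \eqref{eq:exact}. The module $N\otimes\cE^g$ is presented by the image of $M$ under $t\mapsto t+g$. This automorphism preserves $\partial_t$ and $F$, and Lemma \ref{lem:change} applies to it if $\deg g\leq1$. This proves \eqref{m3}.\qed

\begin{remark}
If $N$ itself underlies an object of $\MHM(X)$, we take $M=\bigoplus_jN\partial_t^j\delta(t)$. Then $V_\gamma M=\bigoplus_jV_{\gamma+j+1}N\,\partial_t^j\delta(t)$ by uniqueness, and so
\begin{equation}\label{eq:untwisted}
\bF_\lambda N=\sum_pF_pV_{\lambda-p}N.
\end{equation}
For $X=S$ this is the Hodge filtration of $N$.
\end{remark}

\subsection{Projective push-forward}

\begin{proposition}\label{prop:proj}
The conclusion of Theorem \ref{th:main}\eqref{m4} holds if $Z$ has rank zero, for arbitrary weights on $Y$.
\end{proposition}

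\begin{proof}
Set $C_\lambda=\varinjlim_jF_jV_{\lambda-j}C(M)$. For $e\in\ZZ$ we have $\varinjlim_jF_{j+e}V_{\lambda-j}M=z^{-e}V_{\lambda+e}B$. So \eqref{eq:C} and \eqref{eq:exact} give an exact sequence of complexes
\[
0\longrightarrow C_{\lambda-1}\xrightarrow{\ z-1\ }C_\lambda\longrightarrow\bF_\lambda C(N)\longrightarrow0.
\]
As $\varpi$ is proper, $R^i\varpi_*$ commutes with inductive limits, and $R^i\varpi_*C_\lambda=V_\lambda B(\cH^i\varpi_*M)$ by Proposition \ref{prop:V}\eqref{V4}. Now apply \eqref{eq:exact} to each $\cH^i\varpi_*M$. The long exact sequence breaks into short ones, and $R^i\varpi_*\bF_\lambda C(N)=\bF_\lambda\sN(\cH^i\varpi_*M)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}\eqref{m6}}
Here $X=S$ and $\theta=t\partial_t$. Let $q:S\times\PP^1\to S$ be the projection and set $t'=1/t$. We regard $M$ and $F_pM$ as sheaves on $S\times\PP^1$, meromorphic along $t'=0$. Let $V'_\gamma$ be the step of index $-\gamma$ of the Kashiwara--Malgrange filtration along $t'=0$, and consider the coherent sheaves $L_{p,\gamma}=F_pM\cap V'_\gamma$. We have $\Omega^1_{\PP^1}\otimes L_{p,\gamma+2}=L_{p,\gamma}\,\rd t$.

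Let $\nabla$ be the relative connection of $M\otimes\cE^t$ and fix $\alpha\in[0,1)$. The Deligne filtration $F^{\mathrm{Del}}_{\alpha+p}$ is equal to $F_pM$ on $S\times\Af^1$, and to $\sum_i\nabla_{\partial_{t'}}^iL_{p-i,\alpha+1}$ near $t'=0$. By definition \cite[\S5]{SY}, $F^\irr_{\alpha+p}N$ is the image in $N$ of $R^1q_*$ of the right-hand complex in
\begin{equation}\label{eq:Del}
\bigl[L_{p,\alpha-1}\xrightarrow{\ \nabla\ }L_{p+1,\alpha-1}\,\rd t\bigr]\subset\bigl[F^{\mathrm{Del}}_{\alpha+p}\xrightarrow{\ \nabla\ }\Omega^1_{\PP^1}\otimes F^{\mathrm{Del}}_{\alpha+p+1}\bigr].
\end{equation}
This inclusion is a quasi-isomorphism. Indeed, the differential of the quotient complex is onto by the formula for $F^{\mathrm{Del}}$, and it is injective because $\partial_t+1$ induces the identity on $\gr^{V'}$.

\subsubsection*{First step: $R^1q_*L_{p,\gamma}=0$ for $\gamma\geq-1$}
The map $\partial_t:\gr^{V'}_\gamma\to\gr^{V'}_{\gamma-1}$ is bijective for $\gamma>0$. So the same argument, with (S3), shows that $[\partial_t:L_{p,0}\to L_{p+1,-1}]$ is quasi-isomorphic to the step $F_p$ of the relative de~Rham complex of the direct image of $M$ on $S\times\PP^1$. By (S4), its $R^2q_*$ injects into that of the whole complex, which is zero. Hence $R^1q_*L_{p,0}\to R^1q_*L_{p+1,-1}$ is onto. The map $R^1q_*L_{p,-1}\to R^1q_*L_{p,\gamma}$ is also onto, since $L_{p,\gamma}/L_{p,-1}$ is supported on $t'=0$. The claim follows by induction on $p$, starting from $p\ll0$. Together with \eqref{eq:Del}, it shows that $F^\irr_{\alpha+p}N$ is the image of $q_*L_{p+1,\alpha-1}$.

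\subsubsection*{Second step: $q_*L_{p,\gamma}=F_pV_\gamma M$ for $\gamma\geq-1$}
The subsheaves $\bigcup_et^{-e}V_{\gamma+e}M$ of $M[t^{-1}]$ are finitely generated over $\cD_S[t']\langle\theta\rangle$, and they have the properties which characterize $V'_\gamma$. Thus a section $m$ of $M$ belongs to $V'_\gamma$ if and only if $t^em\in V_{\gamma+e}M$ for some $e\geq0$. Since $\partial_tt=\theta+1$, multiplication by $t$ is injective on $\gr^V_\delta M$ for $\delta>-1$. For $\gamma\geq-1$ the condition is therefore equivalent to $m\in V_\gamma M$.

\subsubsection*{Third step}
We have shown that, for $\lambda=\alpha+p$,
\[
F^\irr_\lambda N=\im\bigl(F_{p+1}V_{\alpha-1}M\bigr)\subset\bF_\lambda N=\bigcup_j\im\bigl(F_jV_{\lambda-j}M\bigr),
\]
and the union is increasing. The Kashiwara--Malgrange filtration of $\gr^VM$ along $t=0$ is the one defined by the grading. Applying (S2) to this mixed Hodge module, we get
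\[
F_jV_\gamma M=\partial_tF_{j-1}V_{\gamma+1}M+F_jV_{<\gamma}M\qquad(\gamma<-1).
\]
Hence $\bF_\lambda N=F^\irr_\lambda N+\bF_{<\lambda}N$. As $\bF_\bullet N$ is bounded below, we conclude by induction on $\lambda$.\qed

\section{Push-forward along a vector bundle}\label{sec:push}

Until \S\ref{subsec:end} we assume that $\varpi=\mathrm{id}$ and we argue near a point of $S$, replacing sheaves with their stalks when convenient. Thus $X=Y\times\Af^k$, the coordinates $x_1,\dots,x_k$ have weights $a_i\geq0$, and the weights of $Y$ belong to $[0,1]$. The latter assumption means that
\begin{equation}\label{eq:pos}
V_{<0}\cA_Y=0.
\end{equation}
We set $M'=\cH^0\pi_*M=M/\sum_i\partial_{x_i}M$, and we denote by $G'=G/\sum_i\partial_{x_i}G$ and $B'$ the objects attached to $M'$. We have to compare both $V_\bullet G'$ and $B'$ with the images of $V_\bullet G$ and $B$.

\subsection{The Hodge filtration of the top push-forward}
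For $c\in\QQ_{>0}^k$, let $U^c_\bullet M$ denote the good Euler filtration for the following weights: $c_i$ on $x_i$, and zero on $Y$ and on $t$.

\begin{lemma}\label{lem:top}
We have $\im(F_{p+k}U^c_{-|c|}M)\subset F_pM'\subset\im(F_{p+k}M)$.
\end{lemma}

\begin{proof}
Let $\overline M$ be the direct image of $M$ on $Y\times\Af^1_t\times\PP^k$. Then $F_pM'$ is the image of the hypercohomology along $\PP^k$ of the step $F_p$ of the relative de~Rham complex of $\overline M$. The last term of this step is $\omega_{\PP^k}\otimes F_{p+k}\overline M$. Restricting to $\Af^k$ gives the second inclusion.

For the first one, let $m\in F_{p+k}U^c_{-|c|}M$, and assume first that all $c_i$ are equal. We may take $c_i=1$. In the chart $u=1/x_1$, $v_i=x_i/x_1$, the Euler field is $-u\partial_u$, so the Kashiwara--Malgrange filtration along $u=0$ defines an Euler filtration of $M[x_1^{-1}]$. By Lemma \ref{lem:Euler}, $m\in V^k$. Hence $m\,\rd x=\pm u^{-k-1}m\,\rd u\,\rd v$ has its coefficient in $V^{-1}$. The other charts are similar. By (S3), $m\,\rd x$ is a section of $\omega_{\PP^k}\otimes F_{p+k}\overline M$ on the whole of $\PP^k$, so its class belongs to $F_pM'$.

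In general, choose integers $n_i>0$ such that $n_ic_i=c_0$ does not depend on $i$, and consider the finite map $\varphi(x)=(x_i^{n_i})_i$, the coordinates of its target having weight $c_0$. Then $M'=\cH^0\pi_*(\varphi_*M)$. We pass to right modules and set $U_\gamma(M\rd x)=(U^c_{\gamma-|c|}M)\,\rd x$, so that $\theta$ has the single eigenvalue $-\gamma$ on $\gr_\gamma$. The transfer module $\cD_\varphi$ is graded, and $\theta Q-Q\theta'=\delta Q$ if $Q$ has degree $\delta$, where $\theta'$ is the Euler field of the target. Therefore the tensor product filtration on $\varphi_+(M\rd x)=M\rd x\otimes_\cD\cD_\varphi$ is an Euler filtration. It is good because, $\varphi$ being finite, $\cD_\varphi$ is generated as a right module by finitely many homogeneous elements. So $m\,\rd x\otimes1$ belongs to the step $U_0$ of the good Euler filtration. It also belongs to the same step of the Hodge filtration as $m\,\rd x$, and it has the same class in $M'$. We conclude by the case of equal weights.
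\end{proof}

\subsection{The Koszul complex of the Brieskorn lattice}
Let $K(\cdot)$ be the Koszul complex of $\eth_1,\dots,\eth_k$, placed in degrees $-k,\dots,0$. We filter it by
\[
V_\lambda K(B)^{-j}=\bigoplus_{|I|=j}V_{\lambda-\sum_{i\in I}(1-a_i)}B,
\]
and we filter $K(N)$ in the same way. Since $\rd x_1\wedge\dots\wedge\rd x_k$ has degree $|a|-k$, we have
\begin{equation}\label{eq:shift}
\bF_\lambda\pi_+N=\bF_{\lambda+k-|a|}K(N).
\end{equation}

\begin{proposition}\label{prop:Koszul}
Assume that $N$ is non-characteristic at infinity, and set $\overline B=H^0K(B)$.
\begin{enumerate}
\item\label{K1} We have $H^jV_\lambda K(B)=0$ for $j\neq0$. The modules $\overline V_\lambda:=H^0V_\lambda K(B)$ inject into $\overline B$ and form a good $V_\bullet\cA_Y$-filtration.
\item\label{K2} The map $\overline B\to G'$ is injective, and $\overline V_\lambda=\overline B\cap V_{\lambda+|a|}G'$.
\end{enumerate}
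\end{proposition}

\begin{proof}
The variety $\Sigma=\Lambda(N)\cap\{\xi=0\}$ is isotropic, and on $\{\xi=0\}$ the symplectic form is the pull-back of that of $T^*Y$. So the image of $\Sigma$ in $T^*Y$ is isotropic. As $\Sigma$ is finite over this image, $\dim\Sigma\leq\dim X-k$. The module $\gr^\bF N$ is Cohen--Macaulay of pure dimension $\dim X$, so $\xi_1,\dots,\xi_k$ is a regular sequence on it at each point of $\Sigma$. Away from $\Sigma$ the Koszul complex is exact. Thus
\begin{equation}\label{eq:regular}
H^jK(\gr^\bF N)=0\qquad(j\neq0).
\end{equation}

We next show that $V_\lambda K(B)$ is acyclic for $\lambda\ll0$. This needs an argument, because $V_\bullet B$ need not be bounded below if some $a_i$ is larger than one. By \eqref{eq:goodB}, the Rees module $R_VB$ has a resolution by finitely generated graded free modules over the Noetherian ring $R_V\cA_X$. We have $\cA_X=\CC[\eth]\otimes\cA_Y[x]$ as a left $\CC[\eth]$-module. Hence $K(R_V\cA_X)$ is a resolution of $R_V(\cA_Y[x])$, which vanishes in negative degrees by \eqref{eq:pos} and since $a_i\geq0$. Each $H^jK(R_VB)$ is a subquotient of a finite sum of shifts of this module, and the claim follows.

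In particular, the graded modules $H^jK(\gr^VB)$ are bounded below. By Lemma \ref{lem:basic} and \eqref{eq:regular}, $z$ acts surjectively on them for $j<0$, and injectively for $j=0$. Since $z$ has degree one, they vanish for $j<0$. By induction on $\lambda$, we get that $H^jV_\lambda K(B)=0$ for $j<0$, and that the $\overline V_\lambda$ form a filtration of $\overline B$, bounded below, with $\gr\overline B=H^0K(\gr^VB)$. The quotient $\gr\overline B/z\gr\overline B=\gr^\bF N/(\xi)\gr^\bF N$ is finitely generated over $\cA_Y$ by assumption. By the graded Nakayama lemma so is $\gr\overline B$, and $\overline V$ is good. This proves \eqref{K1}.

Since $z$ is injective on $\gr\overline B$, the module $\overline B$ injects into $\overline B[z^{-1}]=G'$, and the filtration $\overline V_\gamma G':=\bigcup_jz^{-j}\overline V_{\gamma+j}$ induces $\overline V_\gamma$ on $\overline B$. This filtration of $G'$ is good by \eqref{K1}, and it is the image of $V_\bullet G$. The Euler field of $Y\times\Af^1_t$ is equal to $\theta+|a|-\sum a_i\partial_{x_i}x_i$, so it has the single generalized eigenvalue $\gamma+|a|$ on $\gr^{\overline V}_\gamma G'$. By Lemma \ref{lem:Euler}, $\overline V_\gamma G'=V_{\gamma+|a|}G'$.
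\end{proof}

\subsection{Decay along the fibres}
The next lemma implies that the two bounds of Lemma \ref{lem:top} agree after $\partial_t$ is inverted.

\begin{lemma}\label{lem:decay}
Assume that $N$ is non-characteristic at infinity. Then there is $c\in\QQ^k_{>0}$ such that $\partial_t$ is locally nilpotent on $M/U^c_{-|c|}M$. If all $a_i$ are positive, one can take $c=a$.
\end{lemma}

\begin{proof}
By \eqref{eq:goodB}, the Rees module of $\overline V$ is generated over $R_V\cA_Y$ by the classes of the $x^\nu e_l$, placed in degree $a\cdot\nu+\delta_l$. By Proposition \ref{prop:Koszul}\eqref{K1} finitely many of them suffice. So there is $d$ such that, for all $\lambda$,
\begin{equation}\label{eq:relation}
V_\lambda B=\sum_{|\nu'|\leq d,\ l'}V_{\lambda-a\cdot\nu'-\delta_{l'}}\cA_Y\cdot x^{\nu'}e_{l'}+\sum_{i,\,l'}\eth_i\,V_{\lambda-1+a_i-\delta_{l'}}\cA_X\cdot e_{l'}.
\end{equation}
Fix $d_1>d$. If all $a_i$ are positive, we take it so large that $a\cdot\nu+\delta_l>a\cdot\nu'+\delta_{l'}$ whenever $|\nu|=d_1$ and $|\nu'|\leq d$. For each $l$ and each $\nu$ with $|\nu|=d_1$, we apply \eqref{eq:relation} to $x^\nu e_l$ with $\lambda=a\cdot\nu+\delta_l$. This expresses $x^\nu e_l$ as a finite sum of terms $Pe_{l'}$, where $P$ is a monomial. Define the \emph{$c$-height} of such a term as the $U^c$-degree of $P$ plus $\delta_{l'}$.
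\begin{itemize}
\item A term from the first sum has $c$-height $c\cdot\nu'+\delta_{l'}$, where $|\nu'|<|\nu|$ and, by \eqref{eq:pos}, $a\cdot\nu'+\delta_{l'}\leq\lambda$.
\item A term from the second sum has $a$-height at most $\lambda-1$. Indeed, $\eth_i$ has $U^a$-degree $-a_i$, and by \eqref{eq:pos} the $U^a$-degree of a monomial of $\cA_X$ is at most its $V$-degree.
\end{itemize}
Take $c=a+(\varepsilon,\dots,\varepsilon)$ with $\varepsilon>0$ rational and small, or $c=a$ if all $a_i$ are positive. Then all these finitely many terms have $c$-height less than $c\cdot\nu+\delta_l$.

Consider the good filtration $U'_\gamma G=\sum_lU^c_{\gamma-\delta_l}\tD\cdot e_l$. We have just shown that the $x^\nu$ with $|\nu|=d_1$ kill the generators of $\gr^{U'}G$. Writing operators with the powers of $x$ on the right, we see that $\gr^{U'}_\gamma G=0$ for $\gamma\gg0$. Two good filtrations differ by a bounded shift, so the good Euler filtration $U^c_\gamma G=\bigcup_jz^jU^c_\gamma M$ also satisfies $U^c_\gamma G=G$ for $\gamma\gg0$.

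Whenever $U^c_\gamma G=G$, the $x_i$ kill $\gr_\gamma G$, so the Euler field $\sum c_i(\partial_{x_i}x_i-1)$ acts on it as $-|c|$. Thus $\gr_\gamma G=0$ unless $\gamma=-|c|$. By descending induction, $U^c_{-|c|}G=G$, which is the assertion.
\end{proof}

\subsection{End of the proof of Theorem \ref{th:main}}\label{subsec:end}
Let us prove \eqref{m4} for $\varpi=\mathrm{id}$. The second inclusion of Lemma \ref{lem:top} gives $B'\subset z^{-k}\overline B$. Conversely, an element of $z^{-k}\overline B$ is the class of $z^jm$ with $m\in F_{j+k}M$. We can replace $(j,m)$ with $(j+1,-\partial_tm)$, so by Lemma \ref{lem:decay} we may assume that $m\in U^c_{-|c|}M$. The class of $m$ then belongs to $F_jM'$ by Lemma \ref{lem:top}. Hence $\overline B=z^kB'$.

By Proposition \ref{prop:Koszul}, $V_\lambda K(B)$ is thus a resolution of $z^kV_{\lambda+|a|-k}B'$. We take the cokernel of $z-1$, using \eqref{eq:exact} for $M$ and for $M'$. We find that $\bF_\lambda K(N)$ is a resolution of $\bF_{\lambda+|a|-k}\sN(M')$. By \eqref{eq:shift},
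\begin{equation}\label{eq:affine}
\pi_+(N,\bF)\simeq\bigl(\sN(\cH^0\pi_*M),\bF\bigr),\qquad\sN(\cH^j\pi_*M)=0\quad(j\neq0).
\end{equation}
The identification is the natural one, so it holds globally on $S$.

For a general $\varpi$, let $\kappa:X\to\varpi^*Y$ be the projection. By \eqref{eq:affine} for $\kappa$ and Proposition \ref{prop:proj}, $\pi_+(N,\bF)$ is strict, with cohomology $(\sN(\cH^j\varpi_*\cH^0\kappa_*M),\bF)$. Consider the Leray spectral sequence $\cH^i\varpi_*\cH^l\kappa_*M\Rightarrow\cH^{i+l}\pi_*M$ of mixed Hodge modules \cite[\S2]{Sa90}. By \eqref{eq:affine}, the exact functor $\sN$ kills the terms with $l\neq0$. So it turns the edge morphism $\cH^j\pi_*M\to\cH^j\varpi_*\cH^0\kappa_*M$ into an isomorphism, which is a filtered isomorphism by \eqref{m2}. This proves \eqref{m4}.

Finally, if $\varpi=\mathrm{id}$ and $\pi_+(N,\bF)$ is strict, then up to a shift $\gr^\bF\cH^0\pi_+N=H^0K(\gr^\bF N)=\gr^\bF N/(\xi)\gr^\bF N$. This proves \eqref{m5}.\qed

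\part{Symplectic invariance and tameness}

\section{Proof of Theorem \ref{th:Weyl}}

\subsection{The Fourier transformation}
Set $\hat a=1-a$. The pull-back of $M$ to the product with $\Af^1_{\hat x}$ is $M[\hat x]$. Its Hodge filtration is $(F_pM)[\hat x]$ and, by uniqueness, its good Euler filtration is $\bigoplus_j\hat x^jV_{\gamma-j\hat a}M$. The function $x\hat x$ has degree one. By Theorem \ref{th:main}\eqref{m3}, $N_1=N[\hat x]\otimes\cE^{x\hat x}$ is an exponential Hodge module with
\[
\bF_\lambda N_1=\bigoplus_j\hat x^j\,\bF_{\lambda-j\hat a}N.
\]
On $\gr^\bF N_1=(\gr^\bF N)[\hat x]$, the symbols of $\partial_x$ and $\partial_{\hat x}$ act as $\xi+\hat x$ and $x$. The cokernel of the first one is $\gr^\bF N$, on which $\hat x$ acts as $-\xi$ and the symbol of $\partial_{\hat x}$ acts as $x$. It is therefore coherent over $\gr^\bF\cD_{Y\times\Af^1_{\hat x}}$. Thus $N_1$ is always non-characteristic at infinity for the projection along $x$.

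The push-forward of $N_1$ is $N[\hat x]/(\partial_x+\hat x)N[\hat x]=\widehat N$, and this defines the structure of exponential Hodge module on $\widehat N$. By Theorem \ref{th:main}\eqref{m4} and \eqref{eq:shift},
\[
\bF_\lambda\widehat N=\sum_j\partial_x^j\,\bF_{\lambda+\hat a-j\hat a}N=\bF_{\lambda+\hat a}N.
\]
This proves \ref{th:Weyl}\eqref{W1}.\qed

\subsection{Filtered isomorphisms of Weyl algebras}
The following isomorphisms and their inverses preserve modules of Hodge type:
\begin{itemize}
\item partial Fourier transformations, by \ref{th:Weyl}\eqref{W1};
\item polynomial changes of coordinates respecting the degree filtrations, by Lemma \ref{lem:change};
\item twists $\partial_{x_i}\mapsto\partial_{x_i}+\partial g/\partial x_i$ with $\deg g\leq1$, by Theorem \ref{th:main}\eqref{m3}.
\end{itemize}
It is enough to show that any filtered isomorphism $\varphi:\cD^a\to\cD^{a'}$ is a composition of these.

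After partial Fourier transformations we may assume that all weights belong to $(0,\frac12]$. On each side, write $x=(x',x'')$, where $x''$ consists of the coordinates of weight $\frac12$. The subalgebra generated by $\bF_{<1/2}$ is $\CC[x']$, so $\varphi$ induces a filtered isomorphism between these polynomial rings. After a change of coordinates we may assume that $a=a'$ and that $\varphi$ is the identity on $\CC[x']$.

We have $\bF_{1/2}=L\oplus(\CC[x']\cap\bF_{1/2})$, where $L$ is the symplectic space spanned by $x''$ and $\partial_{x''}$. For $v\in L$, write accordingly $\varphi(v)=\varphi_0(v)+h_v(x')$. Since $\CC[x']$ commutes with $L$, we have $\varphi_0\in\mathrm{Sp}(L)$. This group is generated by linear changes of $x''$, twists by quadratic forms in $x''$, and partial Fourier transformations. So we may assume that $\varphi_0=\mathrm{id}$. The polynomials $h_v$ are then removed by a change of coordinates of the form $x''_i\mapsto x''_i+h_i(x')$, and by a twist by a function of the form $\sum x''_i\tilde h_i(x')$, where $h_i$ and $\tilde h_i$ have degree at most $\frac12$.

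Now $\varphi$ fixes $x$ and $\partial_{x''}$. So $g_i=\varphi(\partial_{x'_i})-\partial_{x'_i}$ commutes with them, and belongs to $\CC[x']$. It has degree at most $1-a_i$. The $\varphi(\partial_{x'_i})$ commute with each other, so $\sum g_i\,\rd x'_i=\rd g$ with $\deg g\leq1$, and $\varphi$ is a twist.\qed

\section{The non-characteristic condition at infinity}

\subsection{Large weights}
We keep the local setting of \S\ref{sec:push}, and we assume that all $a_i$ are positive. For $\ell\in\QQ_{>0}$ we consider the weights $\ell a$ on $\Af^k$, those of $Y$ being fixed.

\begin{proposition}\label{prop:large}
The following conditions are equivalent:
\begin{enumerate}
\item\label{L1} $N$ is non-characteristic at infinity for some $\ell$;
\item\label{L2} $N$ is non-characteristic at infinity for all $\ell\gg0$;
\item\label{L3} $\partial_t$ is locally nilpotent on $M/U^a_{-|a|}M$.
\end{enumerate}
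They are satisfied if the support of $M$ is finite over $Y\times\Af^1_t$.
\end{proposition}

\begin{proof}
Since $U^{\ell a}_{\ell\gamma}=U^a_\gamma$, Lemma \ref{lem:decay} shows that \eqref{L1} implies \eqref{L3}. Assume \eqref{L3}, and let $g_l$ be finitely many generators of $G$. Then $G=\sum_lU^a_\delta\tD\cdot g_l$ for some $\delta$. Choose $d$ such that $a\cdot\nu>\delta$ for $|\nu|=d$. For such $\nu$, write $x^\nu g_l=\sum_{l'}P_{\nu ll'}\,g_{l'}$ with $P_{\nu ll'}\in U^a_\delta\tD$.

Let us filter $\tD$ by the sum of the order and of the $V$-degree for the weights $\ell a$. The graded ring is commutative. The degree of $P_{\nu ll'}$ is at most $\ell\delta+C$, with $C$ independent of $\ell$, and for $\ell\gg0$ this is less than the degree $\ell a\cdot\nu$ of $x^\nu$. So the $x_i$ act nilpotently on the graded module of the good filtration generated by the $g_l$. They then do so for any good filtration of $G$. By \eqref{eq:goodB}, the filtration $\sum_{j\in\ZZ}z^jV_\lambda B$ is good, and its image in $N$ is $\bF_\lambda N$. Hence the $x_i$ act nilpotently on $\gr^\bF N$, which implies \eqref{L2}.

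If the support of $M$ is finite over $Y\times\Af^1_t$, each $F_pM$ is coherent over $\cO_{Y\times\Af^1}$. So $M$ is finitely generated over $\cD_{Y\times\Af^1}[\partial_x]\subset U^a_0\cD_W$, and $M=U^a_\gamma M$ for $\gamma\gg0$. As at the end of the proof of Lemma \ref{lem:decay}, we get $M=U^a_{-|a|}M$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:affine}}
The set $\Lambda(N)\cap\{\xi=0\}$ is stable under an action of $\CC^*$ with positive weights, so it is finite if and only if it is contained in $\{0\}$. The de~Rham cohomology of $N$ is finite-dimensional. The first assertions thus follow from Theorem \ref{th:main}\eqref{m4}--\eqref{m6} and \eqref{eq:affine}. Formula \eqref{A1} follows from \eqref{eq:shift} and \eqref{eq:regular}.

Let us prove \eqref{A2}. Here $\Char M$ is the conormal bundle of the graph $t=f(x)$. By \cite[Th.\,5.5]{Gin}, the characteristic variety of the nearby cycles of a regular holonomic module along $\tau=0$ is the fibre at $\tau=0$ of the closure of its relative characteristic variety over $\tau\neq0$. We apply this to the module $\MM$ in the proof of Proposition \ref{prop:V}. It shows that $\Char(\gr^VM)\cap\{\sigma=-1\}$ is the set of limits $(\tilde x,\tilde t,\tilde\xi)$, for $\tau\to0$ and $x$ varying in $\CC^n$, of the points
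\[
\bigl((\tau^{ra_i}x_i)_i,\ \tau^rf(x),\ (\tau^{r(1-a_i)}\partial_{x_i}f(x))_i\bigr).
\]
If such a limit has $\tilde x\neq0$ and $\tilde\xi=0$, then $|\tau|^r\|x\|_a$ tends to a positive number along the corresponding sequence, and the lower bound in \eqref{A2} fails.

Conversely, assume that the bound fails. By semi-algebraic choice there is a semi-algebraic curve $x(s)$, $s\gg0$, such that $\|x(s)\|_a=s$ and $s^{a_i-1}\partial_{x_i}f(x(s))\to0$ for all $i$. The Puiseux expansion of $x_i$ gives $\rd x_i/\rd s=O(s^{a_i-1})$. Hence the derivative of $f(x(s))$ tends to zero, and $f(x(s))=o(s)$. Taking $\tau^r=1/s$, we get a limit with $\|\tilde x\|_a=1$, $\tilde t=0$ and $\tilde\xi=0$. We conclude by \eqref{eq:Lambda}.\qed

\subsection{The restrictions on the weights}\label{subsec:counter}
The following variants of Broughton's polynomial show that Theorem \ref{th:main}\eqref{m4} can fail if a weight of $Z$ is negative, if a weight of $Y$ is negative, or if a weight of $Y$ is larger than one. In each case $S$ is a point and $Z=\Af^2$.
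\begin{enumerate}
\item[(a)] $Y$ is a point, $a=(1,-1)$, and $N=\cE^f$ with $f=x_1+x_1^2x_2$.
\item[(b)] $Y=\Af^1_y$ has weight $-1$, $a=(1,0)$, and $N=\cE^f$ with $f=x_1+x_1^2x_2y$.
\item[(c)] $Y=\Af^1_y$ has weight $2$, $a=(1,0)$, and $N$ is the push-forward of $\cE^{x_1}$ by the embedding of $\Af^2$ as the graph $y=x_1^2x_2$.
\end{enumerate}

In the three cases $M$ is the push-forward of $\cO$ from a smooth weighted homogeneous subvariety. So the Euler field acts locally finitely on $M$ and on $M'=\cH^0\pi_*M$. The good Euler filtrations are then given by the generalized eigenspaces, and $\gr^VM\simeq M$, $\gr^VM'\simeq M'$. By \eqref{eq:Lambda}, on $\Lambda(N)$ we have
\[
\xi_1=1+2\zeta x_1x_2,\qquad\xi_2=\zeta x_1^2,
\]
where $\zeta$ is respectively $1$, $y$, and the symbol of $-\partial_y$. These functions have no common zero. Thus $N$ is non-characteristic at infinity and $\gr^\bF\pi_+N$ is acyclic.

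If the conclusion of \eqref{m4} held, $\Lambda(\sN(M'))$ would be empty, that is, $\Char M'\subset\{\sigma=0\}$. Then $M'$ would be a flat bundle with regular singularities on $Y^\circ\times\Af^1_t$, for some dense open set $Y^\circ\subset Y$, and $\sN(M')$ would vanish on $Y^\circ$. However, $\sN(M')=\cH^0\pi_+N$ has generic rank one. In case (a), and in case (b) for $y\neq0$, the push-forward along $x_2$ is the Dirac module at $x_1=0$. In case (c), the fibre at $y\neq0$ is $H^1_{\mathrm{dR}}(\mathbb G_m,\rd+\rd x_1)\simeq\CC$.

\end{document}
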